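\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amscd}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\hC}{{\widehat{\C}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Specification on the Sierpi\'nski carpet]{Spiral blow-ups of
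pseudo-Anosov maps: the specification property on the Sierpi\'nski carpet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $g\colon M\to M$ be a pseudo-Anosov homeomorphism of a closed surface,
  possibly with one-pronged singularities. We construct a homeomorphism~$f$ of
  a Sierpi\'nski curve in~$M$ which has Bowen's specification property, and
  which is semi-conjugate to~$g$ by a map whose non-trivial fibers are the
  peripheral circles. The homeomorphisms $f$ and~$g$ have the same periodic
  orbits, invariant measures, and topological entropy. Taking $M$ to be the
  sphere, we find that the Sierpi\'nski carpet admits a homeomorphism with the
  specification property, which answers a question of Boro\'nski and Oprocha.
  The circles are inserted along homoclinic orbits, in such a way that the
  stable and unstable leaves spiral onto them: without the spiraling,
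  specification fails.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The Sierpi\'nski carpet contains a copy of every one-dimensional plane
continuum, but its own dynamics is quite constrained. Every homeomorphism of
the carpet permutes a countable family of distinguished circles, the boundaries
of its holes, and several familiar kinds of behavior are impossible.
Kato~\cite{kato} showed that there are no expansive homeomorphisms, and Aarts
and Oversteegen~\cite{AO} that there are no minimal ones. In the positive
direction, Aarts and Oversteegen answered a question of Gottschalk by
constructing a transitive homeomorphism, and Bi\'s, Nakayama and
Walczak~\cite{BNW} constructed one with positive entropy.

Boro\'nski and Oprocha~\cite{BO} went considerably further. They started with a
pseudo-Anosov map of the sphere and replaced each point of a dense family of
periodic orbits with its circle of directions. The result is a homeomorphism of
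the carpet which has dense periodic points and a fully supported Bernoulli
measure. They proved, however, that Bowen's specification property, which the
pseudo-Anosov map has, is lost in the process, and they asked whether
\emph{any} homeomorphism of the carpet has it~\cite[Question~1.4]{BO}. Their
construction has since been applied to other maps by Homsomboon~\cite{homs},
and their example has been shown to have a unique measure of maximal entropy by
Carvalho, Oprocha and Rego~\cite{COR}. On compact manifolds of dimension at
least two, specification is generic among conservative
homeomorphisms~\cite{GL}. For the carpet, to the best of our knowledge, the
question has remained open.

In this paper we show that the answer is yes. We construct a homeomorphism
$f\colon X\to X$ of the carpet with the specification property, together with a
commutative diagram
\[
  \begin{CD}
    X    @>f>>  X\\
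    @V\pi VV   @VV\pi V\\
    S^2  @>g>>  S^2
  \end{CD}
\]
in which $g$ is any prescribed pseudo-Anosov map, and $\pi$ does nothing more
than collapse the boundary of each hole to a point. The construction works in
the same way on other closed surfaces.

The general method, that of inserting circles along orbits and passing to a
limit, is that of~\cite{AO,BO}. We change it in two ways. The orbits which we
use are homoclinic rather than periodic; and the inserted circle records not
the direction $\arg z$ from which a point approaches, but the quantity $\arg z
+ \log|z|$. The first change alone is not enough
(Appendix~\ref{app:untwisted}).

\subsection{Background}
We recall the notions which are needed to state the results.

\subsubsection{Sierpi\'nski curves}
Let~$M$ be a closed connected surface. A \emph{Sierpi\'nski curve in~$M$} is a
set $M\setminus\bigcup_{k\ge1}\operatorname{Int}D_k$, where the~$D_k$ are
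mutually disjoint closed disks, whose union is dense in~$M$ and whose diameters
tend to zero. The circles $\partial D_k$ are its \emph{peripheral circles}.

\begin{thm*}[Whyburn~\cite{whyburn}]
  Every Sierpi\'nski curve in~$S^2$ is homeomorphic to the Sierpi\'nski carpet.
\end{thm*}

\subsubsection{Specification}
A homeomorphism~$f$ of a compact metric space $(X,D)$ has the
\emph{specification property}~\cite{bowen} if for every $\epsilon>0$ there is
some $N\ge1$ for which the following holds. Given points $\xi_1,\ldots,\xi_k$
of~$X$, integers
\[
  m_1\le n_1<m_2\le n_2<\cdots<m_k\le n_k
  \quad\text{ with }\quad m_{l+1}-n_l\ge N \text{ for }1\le l<k,
\]
and an integer $T\ge n_k-m_1+N$, there is a point $\eta\in X$ with
$f^T(\eta)=\eta$ and
\[
  D(f^t(\eta),f^t(\xi_l))\le\epsilon
  \qquad\text{ whenever }1\le l\le k\text{ and }m_l\le t\le n_l.
\]
This is the strong form of the property, in which the tracing point is required
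to be periodic. It does not depend on the choice of metric, it holds for mixing
subshifts of finite type, and it passes to factors (see Chapter~21
of~\cite{DGS}). Our difficulty will be to pass it to an \emph{extension}.

We write $D_n(\xi,\eta)=\max_{0\le t\le n}D(f^t(\xi),f^t(\eta))$, and use
similar notation for other metrics and maps. Closed balls for the metric~$D_n$
are called \emph{Bowen balls of length~$n$}.

\subsubsection{Pseudo-Anosov maps}
A homeomorphism $g\colon M\to M$ is \emph{pseudo-Anosov}~\cite{thurston} if it
preserves a transverse pair of singular measured foliations, stretching the
leaves of one by a factor $\lambda>1$, the \emph{dilatation}, and shrinking
those of the other by the same factor. We allow one-pronged singularities, and
we allow there to be no singularities at all.

\subsubsection{Inverse limits}
A \emph{near-homeomorphism} between compact metric spaces is a uniform limit of
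homeomorphisms. We will recognize the surface in which our curve lies by means
of the following theorem.

\begin{thm*}[Brown~\cite{brown}]
  Let $Y_0\leftarrow Y_1\leftarrow Y_2\leftarrow\cdots$ be an inverse sequence
  of compact metric spaces whose bonding maps are near-homeomorphisms. Then its
  inverse limit is homeomorphic to~$Y_0$.
\end{thm*}

\subsection{Specification on Sierpi\'nski curves}
The following statement combines Theorems~\ref{thm:curve},~\ref{thm:spec},
and~\ref{thm:measures}.

\begin{thm*}
  Let $g\colon M\to M$ be a pseudo-Anosov map of a closed connected surface,
  with dilatation~$\lambda$. Then there are a Sierpi\'nski curve~$X$ in~$M$, a
  homeomorphism $f\colon X\to X$, and a continuous surjection $\pi\colon X\to
  M$ with $\pi\circ f=g\circ\pi$, such that
  \begin{enumerate}[(a)]
    \item $f$ has the specification property;
    \item the fibers of~$\pi$ which are not points are precisely the peripheral
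      circles of~$X$;
    \item $\pi$ induces bijections between the periodic points of $f$ and
      of~$g$, and between their invariant Borel probability measures; and
    \item $f$ has topological entropy $\log\lambda$, and has a unique measure
      of maximal entropy, which is Bernoulli and fully supported.
  \end{enumerate}
\end{thm*}

The case $M=S^2$ answers the question of Boro\'nski and Oprocha (see
Corollary~\ref{cor:carpet}).

\begin{cor*}
  The Sierpi\'nski carpet admits homeomorphisms with the specification
  property. Their topological entropies include a dense subset of $(0,\infty)$.
\end{cor*}

Here is the idea of the proof. Specification for~$g$ provides a point in any
prescribed sequence of Bowen balls, but gives no control over where in those
balls the point lies. We therefore prove that every Bowen ball of~$f$ of
radius~$\epsilon$ contains the full preimage of a Bowen ball of~$g$ of the same
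length and of radius~$\delta$, where $\delta$ does not depend on the length
(Theorem~\ref{thm:lift}).

Suppose that an orbit segment of~$g$ passes close to a point~$p$ which has been
replaced by a circle. A nearby orbit segment has to reproduce the angle at
which this passage takes place. If the segment is long enough to include both
its approach to the orbit of~$p$ and its departure from it, then hyperbolicity
ensures that the angle is reproduced (Lemma~\ref{lem:contraction}). If it is
not, then the angle can be changed by an arbitrarily small perturbation.
However, since $p$ is not recurrent, this can happen only once at each end of
the segment. At such a passage we push the orbit away from~$p$ along a leaf,
far enough for its angle to become stable. Since the leaf spirals around the
inserted circle, the push can be chosen so that the angle is the same after it
as before (Lemma~\ref{lem:push}).

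\section{Preliminaries}
\label{sec:prelim}

\subsection{Pseudo-Anosov maps}
In this section we fix notation, and list the properties of pseudo-Anosov maps
which will be used.

\begin{convention}[Standing assumptions]
\label{conv:pA}
  Throughout the paper $g\colon M\to M$ is a pseudo-Anosov map of a closed
  connected surface, with dilatation~$\lambda$ and finite invariant set of
  singularities~$\Sigma$; and~$d$ is the singular Euclidean metric on~$M$
  defined by its measured foliations.
\end{convention}

\begin{enumerate}[(P1)]
  \item $g$ multiplies the length of each arc of an unstable leaf
    by~$\lambda$, and the length of each arc of a stable leaf
    by~$\lambda^{-1}$. Both $g$ and $g^{-1}$ are $\lambda$-Lipschitz.
  \item For each compact invariant set $K\subset M\setminus\Sigma$ there is
    some $\rho>0$ such that the closed $\rho$-ball about each $x\in K$ is the
    image of an isometric embedding of $\{z\in\C\,:\,|z|\le\rho\}$, which sends
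    $0$ to~$x$, horizontal segments into unstable leaves, and vertical segments
    into stable leaves. In such charts about $x$ and~$g(x)$, the map~$g$ has
    the form $u+\ii s\mapsto\pm\lambda u\pm\ii\lambda^{-1}s$ on the disk of
    radius $\rho/\lambda$.
  \item $g$ is a finite-to-one factor of a mixing subshift of finite type of
    entropy $\log\lambda$. In particular, $g$ has the specification property.
\end{enumerate}

Properties (P1) and~(P2) follow directly from the definitions. Property~(P3)
comes from a Markov partition: see Expos\'e~10 of~\cite{FLP}, and~\cite{AW} for
the torus. If~$M$ is not orientable or there are one-pronged singularities,
then these references can be applied to a lift of~$g$ to the finite branched
cover which orients the surface and the foliations.

\begin{example}
\label{ex:cat}
  The automorphism of $\R^2/\Z^2$ with matrix
  $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ commutes with
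  $x\mapsto-x$, and so induces a homeomorphism of the quotient sphere. This is
  a pseudo-Anosov map with four one-pronged singularities and dilatation
  $(3+\sqrt5)/2$. It is the only example needed to answer the question
  of~\cite{BO}.
\end{example}

\subsection{Homoclinic orbits}
We now choose the orbits along which circles will be inserted. We write
$\Orb(x)=\{g^m(x)\,:\,m\in\Z\}$.

\begin{lem}
\label{lem:orbits}
  There is a dense sequence $p_1,p_2,\ldots$ of non-periodic points of~$M$ such
  that the sets $K_j=\overline{\Orb(p_j)}$ are disjoint from each other and
  from~$\Sigma$, and each~$p_j$ is an isolated point of~$K_j$.
\end{lem}

\begin{proof}
  The images of the periodic points of the subshift in~(P3) are dense in~$M$.
  We can therefore choose a sequence $q_1,q_2,\ldots$ of such images which lie
  on distinct orbits and are not in~$\Sigma$. In a mixing subshift of finite
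  type, the sequences which differ from a given one in only finitely many
  places are dense. Hence, for each~$j$, the set of points~$p$ with
  $d(g^m(p),g^m(q_j))\to0$ as $|m|\to\infty$ is dense in~$M$.

  Let $U_1,U_2,\ldots$ be a basis of non-empty open subsets of~$M$, and
  let~$p_j$ be such a point in $U_j\setminus\Orb(q_j)$. Then~$p_j$ is not
  periodic, we have $K_j=\Orb(p_j)\cup\Orb(q_j)$, and $p_j$ is isolated
  in~$K_j$. Every orbit in~$K_j$ converges to $\Orb(q_j)$, so that $K_j$ is
  disjoint from the other sets~$K_l$ and from the finite invariant
  set~$\Sigma$.
\end{proof}

\begin{defns}[$P$, $\rho_j$, $A$, the charts $\phi_{j,m}$]
  Fix points~$p_j$ as in Lemma~\ref{lem:orbits}, and write
  $P=\bigcup_{j\ge1}\Orb(p_j)$. Let $\rho_j$ be the radius given by~(P2)
  for~$K_j$, and let $A\colon\C\to\C$ be the map $A(u+\ii s)=\lambda
  u+\ii\lambda^{-1}s$. Choose charts $\phi_{j,m}$ as in~(P2) about the points
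  $g^m(p_j)$, for $m\in\Z$, in such a way that
  \begin{equation}
  \label{eq:charts}
    g(\phi_{j,m}(z))=\phi_{j,m+1}(Az)
    \qquad\text{ for }|z|\le\rho_j/\lambda.
  \end{equation}
  This is possible since $p_j$ is not periodic: starting from $m=0$ and working
  in both directions, we remove the signs in~(P2) by reflecting each chart in
  the axes as necessary. We abbreviate $\phi_{j,0}$ to~$\phi_j$.
\end{defns}

The set~$P$ is countable, dense, and invariant, and contains no periodic
points. Each of its elements is equal to $g^{-m}(p_j)$ for exactly one pair
$(j,m)$.

\section{The spiral blow-up}
\label{sec:blow-up}

In this section we construct $f\colon X\to X$. In Section~\ref{sec:angle} we
define functions which measure the angle of approach to the points~$p_j$, and
in Section~\ref{sec:space} we adjoin the values of these functions along each
orbit as additional coordinates. The resulting space is shown to be a
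Sierpi\'nski curve in Theorem~\ref{thm:curve}.

\subsection{Angle functions}
\label{sec:angle}

\begin{defns}[The spiral~$\chi$ and the angle functions~$\alpha_j$]
\label{def:angle}
  For $z\in\C\setminus\{0\}$, let
  \[
    \chi(z)=\frac{z}{|z|}\,e^{\ii\log|z|}.
  \]
  Define $\alpha_j\colon M\setminus\{p_j\}\to\C$ by
  \[
    \alpha_j(\phi_j(z))=\left(1-\frac{|z|}{\rho_j}\right)\chi(z)
    \qquad\text{ for }0<|z|\le\rho_j,
  \]
  and by $\alpha_j(x)=0$ if $d(x,p_j)\ge\rho_j$.
\end{defns}

The function~$\alpha_j$ is continuous and takes values in the open unit disk.
For each $r\in(0,1)$, it maps the punctured ball
$\{x\,:\,0<d(x,p_j)\le(1-r)\rho_j\}$ homeomorphically onto the annulus
$\{w\,:\,r\le|w|<1\}$. We need two further properties. The first is that
$\alpha_j$ is insensitive to displacements which are small compared with the
distance to~$p_j$.

\begin{lem}
\label{lem:relative}
  For each $j\ge1$ and $\epsilon>0$ there is some $\theta\in(0,1/2]$ such that,
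  if $x\ne p_j$ and $d(x,y)\le\theta\,d(x,p_j)$, then $y\ne p_j$ and
  $|\alpha_j(x)-\alpha_j(y)|\le\epsilon$.
\end{lem}

\begin{proof}
  We have $d(y,p_j)\ge d(x,p_j)/2>0$. If $d(x,p_j)\ge\rho_j/2$, then $x$
  and~$y$ lie in the compact set of points at distance at least $\rho_j/4$
  from~$p_j$, on which $\alpha_j$ is uniformly continuous; and
  $d(x,y)\le\theta\diam M$. Otherwise $x=\phi_j(z)$ and $y=\phi_j(z')$, with
  $|z'/z-1|\le\theta$. Since $\chi$ is multiplicative,
  \[
    |\alpha_j(x)-\alpha_j(y)|\le\frac{|z-z'|}{\rho_j}+|\chi(z')-\chi(z)|
    \le\theta+|\chi(z'/z)-1|.
  \]
  In both cases the result holds for all sufficiently small~$\theta$,
  independently of $x$ and~$y$.
\end{proof}

The second is that every angle is attained on a leaf within a bounded range of
scales. This is the only place where the factor $e^{\ii\log|z|}$ is needed.

\begin{lem}
\label{lem:spiral}
  Let $L=3e^{3\pi}+1$. If $0<|z|<H$ and $\omega\in\{1,\ii\}$, then there is
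  some $v\in[2H,LH]$ with $\chi(z+v\omega)=\chi(z)$.
\end{lem}

\begin{proof}
  The points $z+v\omega$ with $v\in[2H,LH]$ lie in an open half-plane whose
  boundary contains the origin. A continuous branch of $\arg(z+v\omega)$
  therefore varies by less than~$\pi$. Moreover $|z+2H\omega|<3H$ and
  $|z+LH\omega|>(L-1)H$. It follows that the continuous function
  $\arg(z+v\omega)+\log|z+v\omega|$ increases by more than
  $\log((L-1)/3)-\pi=2\pi$ between $v=2H$ and $v=LH$. Hence $\chi(z+v\omega)$
  takes every value on the unit circle.
\end{proof}

\subsection{The Sierpi\'nski curve}
\label{sec:space}

\begin{defns}[$E$, $Y$, $X$, $\pi$, $F$, $f$, $D$]
\label{def:space}
  Let $\hC$ be the Riemann sphere, and let $E=\hC\setminus\{w\,:\,|w|<1\}$, a
  closed disk. Let~$Y$ be the set of pairs $(x,w)$, where $x\in M$ and
  $w=(w_{j,m})_{j\ge1,\,m\in\Z}$ is a family of points of~$\hC$, such that for
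  all $j$ and~$m$
  \[
    w_{j,m}=\alpha_j(g^m(x))\ \text{ if }g^m(x)\ne p_j,
    \qquad\text{ and }\qquad
    w_{j,m}\in E\ \text{ if }g^m(x)=p_j.
  \]
  We give~$Y$ the product topology, and define
  \[
    X=\{(x,w)\in Y\,:\,|w_{j,m}|\le1\text{ for all }j\text{ and }m\}.
  \]
  Let $\pi\colon X\to M$ be the projection $\pi(x,w)=x$. The formula
  \[
    F(x,(w_{j,m}))=(g(x),(w_{j,m+1}))
  \]
  defines a homeomorphism of~$Y$ which preserves~$X$, and we write $f=F|_X$, so
  that $\pi\circ f=g\circ\pi$. We use the metric
  \[
    D((x,w),(x',w'))=\max\Big\{d(x,x'),\
    \max_{j,m}\,2^{-(j+|m|)}|w_{j,m}-w'_{j,m}|\Big\}
  \]
  on~$X$.
\end{defns}

Since $|\alpha_j(x)|\to1$ as $x\to p_j$, both $Y$ and~$X$ are compact. The
fiber $\pi^{-1}(x)$ is a single point if $x\notin P$. If $x=g^{-m}(p_j)$ then
it is a circle, parameterized by the coordinate $w_{j,m}$.

\begin{lem}
\label{lem:dense}
  $\pi^{-1}(M\setminus P)$ is dense in~$X$.
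\end{lem}

\begin{proof}
  Let $(x,w)\in X$ with $g^m(x)=p_j$, so that $|w_{j,m}|=1$. Since $P$ is
  countable, and $\alpha_j$ maps each small punctured ball about~$p_j$
  homeomorphically onto an annulus adjacent to the unit circle, there is a
  sequence $x_k\to x$ in $M\setminus P$ with $\alpha_j(g^m(x_k))\to w_{j,m}$.
  All of the other functions $\alpha_{j'}\circ g^{m'}$ are continuous at~$x$.
  Therefore the points $\pi^{-1}(x_k)$ converge to $(x,w)$.
\end{proof}

\begin{thm}
\label{thm:curve}
  $Y$ is homeomorphic to~$M$, and $X$ is a Sierpi\'nski curve in~$Y$, whose
  peripheral circles are the fibers $\pi^{-1}(x)$ with $x\in P$.
\end{thm}

\begin{proof}
  Enumerate $P=\{x_1,x_2,\ldots\}$. If $x_k=g^{-m}(p_j)$, write
  $\beta_k=\alpha_j\circ g^m$, and write $w_k$ for the coordinate $w_{j,m}$.
  Let $Y_k\subset M\times\hC^k$ be the projection of~$Y$ onto the coordinates
  $x,w_1,\ldots,w_k$. Then $Y_0=M$, and $Y$ is the inverse limit of the
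  projections $b_k\colon Y_k\to Y_{k-1}$. We show that each~$b_k$ is a
  near-homeomorphism.

  For $r\in(0,1)$, the set $N_r=\{x_k\}\cup\{x\ne x_k\,:\,|\beta_k(x)|\ge r\}$
  is a closed disk in~$M$, and these disks shrink to~$x_k$ as $r\to1$. Take~$r$
  close enough to~$1$ that $N_r$ contains none of $x_1,\ldots,x_{k-1}$. The
  projection $Y_{k-1}\to M$ is then a homeomorphism over~$N_r$, so that we can
  regard~$N_r$ as a disk in~$Y_{k-1}$. The coordinate~$w_k$ maps
  $b_k^{-1}(N_r)$ homeomorphically onto the closed disk
  $\hC\setminus\{w\,:\,|w|<r\}$. Moreover $b_k$ is a homeomorphism over the
  complement of~$x_k$, and carries the boundary of the disk $b_k^{-1}(N_r)$
  onto the boundary of~$N_r$. We can therefore redefine~$b_k$ on the interior
  of $b_k^{-1}(N_r)$ so as to obtain a homeomorphism $Y_k\to Y_{k-1}$, whose
  distance from~$b_k$ is at most the diameter of~$N_r$ in~$Y_{k-1}$. Letting
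  $r\to1$ shows that $b_k$ is a near-homeomorphism, and hence $Y$ is
  homeomorphic to~$M$ by Brown's theorem.

  The sets $E_k=\{(x,w)\in Y\,:\,x=x_k\}$ are mutually disjoint closed disks.
  The interior of~$E_k$ is the set on which $w_k\in E$ and $|w_k|\ne1$, so that
  $X$ is the complement of the union of these interiors, and $\partial
  E_k=\pi^{-1}(x_k)$. Points of~$E_k$ differ only in the coordinate~$w_k$, and
  hence the diameters of the~$E_k$ tend to zero. Finally, if $x\in M\setminus
  P$, then there is a sequence in~$P$ converging to~$x$, and the corresponding
  disks converge to the unique point of~$Y$ above~$x$. By
  Lemma~\ref{lem:dense}, the closure of $\bigcup_kE_k$ therefore contains~$X$,
  and so is equal to~$Y$.
\end{proof}

\section{Lifting Bowen balls}
\label{sec:lift}

In this section we prove Theorem~\ref{thm:lift}, which compares the Bowen balls
of~$f$ with those of~$g$. Only finitely many of the angle functions are visible
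at any given scale, and until the proof of that theorem we work in~$M$ with a
fixed finite collection of them. Section~\ref{sec:passages} deals with orbit
segments whose angles are stable, and Section~\ref{sec:push} shows that every
segment can be replaced by one of this kind.

\begin{defns}[$J$, $R$, $e$, $\kappa$]
\label{def:constants}
  Fix $J\ge1$, and for $x\in M$ write
  \[
    R(x)=\min_{1\le j\le J}d(x,p_j).
  \]
  On the set where $R>0$, define a metric~$e$ by
  \[
    e(x,y)=\max\Big\{d(x,y),\ \max_{1\le j\le J}|\alpha_j(x)-\alpha_j(y)|\Big\}.
  \]
  Choose $\kappa\in(0,1]$ small enough that $2\lambda\kappa\le\rho_j$ for all
  $j\le J$, and that
  \begin{equation}
  \label{eq:kappa}
    d(p_l,g^m(p_j))>2\kappa
    \qquad\text{ whenever }j,l\le J,\ m\in\Z,\text{ and }(j,m)\ne(l,0).
  \end{equation}
  This is possible by Lemma~\ref{lem:orbits}.
\end{defns}

\begin{defn}[The constant $\theta=\theta(\epsilon)$]
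\label{def:theta}
  Given $\epsilon>0$, choose $\theta>0$ with
  $\theta\le\min\{1/2,\,\epsilon,\,\epsilon/\diam M\}$ for which the conclusion
  of Lemma~\ref{lem:relative} holds for every $j\le J$.
\end{defn}

With this choice we have, whenever $R(x)>0$,
\begin{equation}
\label{eq:relative}
  d(x,y)\le\theta R(x)\quad\Longrightarrow\quad
  R(y)\ge R(x)/2\ \text{ and }\ e(x,y)\le\epsilon.
\end{equation}

\subsection{Close passages}
\label{sec:passages}
The first lemma says that a very close passage to one of the points
$p_1,\ldots,p_J$ is separated by a long time from every other passage.

\begin{lem}
\label{lem:separation}
  If $m\ne0$ and $R(g^m(x))\le\kappa$, then $R(x)\ge\kappa\lambda^{-|m|}$.
\end{lem}

\begin{proof}
  Let $R(x)=d(x,p_j)$ and $R(g^m(x))=d(g^m(x),p_l)$. By~\eqref{eq:kappa}
  and~(P1),
  \[
    2\kappa<d(p_l,g^m(p_j))\le d(p_l,g^m(x))+d(g^m(x),g^m(p_j))
    \le\kappa+\lambda^{|m|}R(x).\qedhere
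  \]
\end{proof}

The second says that two orbit segments which stay close together are
especially close during such a passage, unless it occurs near an end of the
segments.

\begin{lem}
\label{lem:contraction}
  Suppose that $d_n(x,y)\le\delta\le\kappa$. Then, for $0\le t\le n$,
  \[
    d(g^t(x),g^t(y))\le\frac{2\lambda\delta}{\kappa}\,
    \max\{R(g^t(x)),\,\lambda^{-t},\,\lambda^{t-n}\}.
  \]
\end{lem}

\begin{proof}
  This is immediate if $R(g^t(x))>\kappa$. Otherwise $g^t(x)=\phi_j(z)$ for
  some $j\le J$, with $|z|=R(g^t(x))\le\kappa$. Let~$m$ be the largest integer
  with $0\le m\le\min\{t,n-t\}$ and $\lambda^m|z|\le\kappa$.

  For $|k|\le m$ we have $|A^kz|\le\kappa$, and hence
  $g^{t+k}(x)=\phi_{j,k}(A^kz)$ by~\eqref{eq:charts}. Since $0\le t+k\le n$,
  the point $g^{t+k}(y)$ is within distance~$\delta$ of this one, and so is
  equal to $\phi_{j,k}(z_k)$ for some~$z_k$ with
  $|z_k|\le2\kappa\le\rho_j/\lambda$. Using~\eqref{eq:charts} again gives
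  $z_k=A^kz_0$ for $|k|\le m$. Writing $\Delta=z_0-z$, we conclude that
  \[
    \lambda^m|\re\Delta|\le|A^m\Delta|\le\delta
    \qquad\text{ and }\qquad
    \lambda^m|\im\Delta|\le|A^{-m}\Delta|\le\delta.
  \]
  Therefore $d(g^t(x),g^t(y))=|\Delta|\le2\delta\lambda^{-m}$. By the choice
  of~$m$, either $\lambda^{-m}=\max\{\lambda^{-t},\lambda^{t-n}\}$ or
  $\lambda^{-m}<\lambda|z|/\kappa$. The result follows in both cases.
\end{proof}

\subsection{Pushing along leaves}
\label{sec:push}
In order to combine Lemma~\ref{lem:contraction} with~\eqref{eq:relative}, we
need $R(g^t(x))$ to be at least a fixed multiple of both $\lambda^{-t}$ and
$\lambda^{t-n}$. The next lemma arranges either of these bounds, without
significantly changing any of the angles.

\begin{lem}
\label{lem:push}
  Let $\epsilon>0$, and write $h=\theta\kappa/L$, where $\theta$ is given by
  Definition~\ref{def:theta} and~$L$ by Lemma~\ref{lem:spiral}. Let $n\ge0$,
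  and let $x\in M$ satisfy $R(g^t(x))>0$ for $0\le t\le n$. Then there are
  points $x^+,x^-\in M$ such that, for $0\le t\le n$,
  \begin{enumerate}[(a)]
    \item $R(g^t(x^+))\ge h\lambda^{t-n}$ and $R(g^t(x^-))\ge h\lambda^{-t}$;
    \item $R(g^t(x^\pm))\ge R(g^t(x))/2$; and
    \item $e(g^t(x^\pm),g^t(x))\le\epsilon$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We first construct~$x^+$. If $R(g^t(x))\ge h\lambda^{t-n}$ for all~$t$, then
  we take $x^+=x$. Otherwise fix $\tau\in\{0,\ldots,n\}$ with
  \[
    R(g^\tau(x))<H:=h\lambda^{\tau-n}.
  \]
  Note that $H\le h\le\kappa/2$, and that $(L+1)H\le2\theta\kappa\le\kappa$.

  \medskip

  \noindent\emph{Step 1:} We show that
  \begin{equation}
  \label{eq:others}
    R(g^t(x))\ge\kappa\lambda^{t-n}
    \qquad\text{ for all }t\in\{0,\ldots,n\}\text{ with }t\ne\tau.
  \end{equation}
  If $t<\tau$ then, since $R(g^\tau(x))\le\kappa$, Lemma~\ref{lem:separation}
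  gives $R(g^t(x))\ge\kappa\lambda^{t-\tau}\ge\kappa\lambda^{t-n}$. If $t>\tau$
  then in fact $R(g^t(x))>\kappa$. For otherwise the same lemma would give
  $R(g^\tau(x))\ge\kappa\lambda^{\tau-t}\ge\kappa\lambda^{\tau-n}>H$.

  \medskip

  \noindent\emph{Step 2:} We define~$x^+$. There is some $j\le J$ for which
  $g^\tau(x)=\phi_j(z)$ with $0<|z|<H$. By Lemma~\ref{lem:spiral}, there is
  some $v\in[2H,LH]$ with $\chi(z+v)=\chi(z)$. Since $|z|+v<(L+1)H\le\kappa$,
  we can set
  \[
    x^+=g^{-\tau}(\phi_j(z+v)).
  \]
  The points $g^\tau(x)$ and $g^\tau(x^+)$ are joined by an arc of an unstable
  leaf of length~$v$. By~(P1) we therefore have, for $0\le t\le n$,
  \begin{equation}
  \label{eq:displacement}
    d(g^t(x^+),g^t(x))\le\lambda^{t-\tau}v\le Lh\lambda^{t-n}
    =\theta\kappa\lambda^{t-n}.
  \end{equation}

  \medskip

  \noindent\emph{Step 3:} We verify (a)\,--\,(c) for $t\ne\tau$.
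  By~\eqref{eq:others} and~\eqref{eq:displacement} we have
  $d(g^t(x^+),g^t(x))\le\theta R(g^t(x))$, so that (b) and~(c) follow
  from~\eqref{eq:relative}. Then~(a) follows from~(b), \eqref{eq:others}, and
  the inequality $h\le\kappa/2$.

  \medskip

  \noindent\emph{Step 4:} We verify (a)\,--\,(c) for $t=\tau$. Both $g^\tau(x)$
  and $g^\tau(x^+)$ are within distance~$\kappa$ of~$p_j$. By~\eqref{eq:kappa},
  they are at distance greater than~$\kappa$ from each~$p_l$ with $l\le J$ and
  $l\ne j$. Hence
  \[
    R(g^\tau(x^+))=|z+v|>H>R(g^\tau(x)),
  \]
  which gives (a) and~(b). For~(c), the distance between the two points is
  $v\le\theta\kappa\le\epsilon$. If $l\ne j$ then
  $v\le\theta\,d(g^\tau(x),p_l)$, so that the values of~$\alpha_l$ at the two
  points differ by at most~$\epsilon$, by Lemma~\ref{lem:relative}. Finally,
  since $\chi(z+v)=\chi(z)$,
  \[
    |\alpha_j(g^\tau(x^+))-\alpha_j(g^\tau(x))|
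    =\frac{\big||z+v|-|z|\big|}{\rho_j}\le\frac{\theta\kappa}{\rho_j}
    \le\epsilon.
  \]

  \medskip

  The point~$x^-$ is obtained by reversing time. If $R(g^t(x))\ge
  h\lambda^{-t}$ for all~$t$, then we take $x^-=x$. Otherwise fix~$\tau$ with
  $R(g^\tau(x))<H:=h\lambda^{-\tau}$. Step~1, with the cases $t<\tau$ and
  $t>\tau$ interchanged, gives $R(g^t(x))\ge\kappa\lambda^{-t}$ for $t\ne\tau$.
  In Step~2 we apply Lemma~\ref{lem:spiral} with $\omega=\ii$, and set
  $x^-=g^{-\tau}(\phi_j(z+\ii v))$. The displacement is now along a stable
  leaf, so that $d(g^t(x^-),g^t(x))\le\lambda^{\tau-t}v\le
  \theta\kappa\lambda^{-t}$. Steps~3 and~4 are unchanged.
\end{proof}

\begin{cor}
\label{cor:base}
  For each $\epsilon>0$ there is some $\delta>0$ with the following property.
  For every $n\ge0$ and $x\in M\setminus P$, there is a point $x^*\in M$ such
  that every $y\in M$ with $d_n(x^*,y)\le\delta$ satisfies
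  \[
    R(g^t(y))>0\quad\text{ and }\quad e(g^t(y),g^t(x))\le3\epsilon
    \qquad\text{ for }0\le t\le n.
  \]
\end{cor}

\begin{proof}
  Let $\theta$ and~$h$ be as in Lemma~\ref{lem:push}, and set $\delta=\theta
  h\kappa/(4\lambda)$, which is less than~$\kappa$. Apply the lemma first
  to~$x$ and then to~$x^+$, and let $x^*=(x^+)^-$. For $0\le t\le n$ we have
  $e(g^t(x^*),g^t(x))\le2\epsilon$ by part~(c), and
  \[
    R(g^t(x^*))\ge\frac h2\max\{\lambda^{-t},\lambda^{t-n}\}
  \]
  by parts~(a) and~(b). If $d_n(x^*,y)\le\delta$, then
  Lemma~\ref{lem:contraction} therefore gives
  \[
    d(g^t(x^*),g^t(y))\le\frac{2\lambda\delta}{\kappa}\cdot\frac2h\,R(g^t(x^*))
    =\theta R(g^t(x^*)).
  \]
  By~\eqref{eq:relative} we have $R(g^t(y))>0$ and
  $e(g^t(x^*),g^t(y))\le\epsilon$, and the result follows.
\end{proof}

\subsection{Bowen balls in the Sierpi\'nski curve}
We now return to the homeomorphism $f\colon X\to X$.

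\begin{thm}[Lifting of Bowen balls]
\label{thm:lift}
  For each $\epsilon>0$ there is some $\delta>0$ with the following property.
  For every $n\ge0$ and $\xi\in X$, there is a point $x^*\in M$ such that
  \[
    \pi^{-1}\big(\{y\in M\,:\,d_n(x^*,y)\le\delta\}\big)
    \subset\{\eta\in X\,:\,D_n(\xi,\eta)\le\epsilon\}.
  \]
\end{thm}

\begin{proof}
  Choose~$J$ with $2^{-J}\le\epsilon/2$. Let $\delta_0$ be given by
  Corollary~\ref{cor:base} for this~$J$, with $\epsilon/6$ in place
  of~$\epsilon$, and set $\delta=\lambda^{-J}\delta_0$.

  Given $n$ and~$\xi$, Lemma~\ref{lem:dense} provides a point $\xi'\in X$ with
  $D_n(\xi,\xi')\le\epsilon/2$ and $x:=\pi(\xi')\notin P$. Apply
  Corollary~\ref{cor:base} to the point $g^{-J}(x)$ and the length $n+2J$, and
  let $x^*$ be the image under~$g^J$ of the point which it provides.

  Suppose that $\eta\in X$, and that $y=\pi(\eta)$ satisfies
  $d_n(x^*,y)\le\delta$. By~(P1) we have $d(g^t(x^*),g^t(y))\le\delta_0$ for
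  $-J\le t\le n+J$. Hence
  \begin{equation}
  \label{eq:window}
    R(g^t(y))>0\quad\text{ and }\quad e(g^t(y),g^t(x))\le\epsilon/2
    \qquad\text{ for }-J\le t\le n+J.
  \end{equation}
  Now let $0\le t\le n$. If $j\le J$ and $|m|\le J$, then $g^{t+m}(y)\ne p_j$
  by~\eqref{eq:window}. The $(j,m)$ coordinates of $f^t(\eta)$ and $f^t(\xi')$
  are therefore $\alpha_j(g^{t+m}(y))$ and $\alpha_j(g^{t+m}(x))$, which differ
  by at most $\epsilon/2$. Each of the remaining coordinates $w_{j,m}$ has
  $j+|m|\ge J+1$, and so contributes at most $2\cdot2^{-(J+1)}\le\epsilon/2$
  to~$D$. Since also $d(g^t(y),g^t(x))\le\epsilon/2$, we conclude that
  $D_n(\xi',\eta)\le\epsilon/2$, and hence that $D_n(\xi,\eta)\le\epsilon$.
\end{proof}

\section{Dynamics on the Sierpi\'nski curve}
\label{sec:dynamics}

In this section we deduce the specification property from
Theorem~\ref{thm:lift}, and then describe the periodic points and invariant
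measures of~$f$.

\begin{thm}[Specification]
\label{thm:spec}
  $f\colon X\to X$ has the specification property.
\end{thm}

\begin{proof}
  Let $\epsilon>0$, let $\delta$ be given by Theorem~\ref{thm:lift}, and
  let~$N$ be the constant in the specification property of~$g$ for the
  accuracy~$\delta$. We show that the same~$N$ serves for~$f$ and~$\epsilon$.

  Let points $\xi_1,\ldots,\xi_k$ and integers $m_l$, $n_l$, and~$T$ be as in
  the definition of specification. For each~$l$, let $x_l^*$ be the point given
  by Theorem~\ref{thm:lift} for $f^{m_l}(\xi_l)$ and the length $n_l-m_l$.
  Applying specification for~$g$ to the points $g^{-m_l}(x_l^*)$, we obtain
  $y\in M$ with $g^T(y)=y$ and
  \[
    d_{n_l-m_l}(x_l^*,g^{m_l}(y))\le\delta\qquad\text{ for }1\le l\le k.
  \]
  Since $y$ is periodic it does not lie in~$P$, so that $\pi^{-1}(y)$ is a
  single point~$\eta$, which must satisfy $f^T(\eta)=\eta$. By the choice of
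  the points~$x_l^*$ we have
  $D_{n_l-m_l}(f^{m_l}(\xi_l),f^{m_l}(\eta))\le\epsilon$ for each~$l$, as
  required.
\end{proof}

\begin{thm}[Periodic points and invariant measures]
\label{thm:measures}\mbox{}
  \begin{enumerate}[(a)]
    \item $\pi$ restricts to a period-preserving bijection from the periodic
      points of~$f$ to those of~$g$.
    \item $\mu\mapsto\pi_*\mu$ is a bijection from the invariant Borel
      probability measures of~$f$ to those of~$g$, and $\pi$ is an isomorphism
      from $(X,f,\mu)$ to $(M,g,\pi_*\mu)$ for each~$\mu$.
    \item $f$ has topological entropy $\log\lambda$, and has a unique measure
      of maximal entropy, which is Bernoulli and fully supported.
  \end{enumerate}
\end{thm}

\begin{proof}
  The map~$\pi$ restricts to a homeomorphism from $\pi^{-1}(M\setminus P)$ onto
  $M\setminus P$. Since~$P$ is a countable set of points with infinite orbits,
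  it contains no periodic points, and has measure zero for every $g$-invariant
  probability measure. This proves (a) and~(b).

  For~(c), recall that a mixing subshift of finite type has a unique measure of
  maximal entropy~\cite{parry}, which is a mixing Markov measure of full
  support, and hence is Bernoulli~\cite{FO}. Every invariant measure of~$g$
  lifts to the subshift in~(P3), and the finite-to-one factor map preserves
  entropy. Hence $g$ has a unique measure of maximal entropy, which has entropy
  $\log\lambda$ and full support, and is Bernoulli since it is a factor of a
  Bernoulli measure~\cite{ornstein}. By~(b) and the variational principle, it
  only remains to check that the corresponding measure on~$X$ has full support.
  By Lemma~\ref{lem:dense}, every non-empty open subset of~$X$ contains a fiber
  of~$\pi$ which is a single point. By compactness it then contains the
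  preimage of a non-empty open subset of~$M$, and so has positive measure.
\end{proof}

\begin{cor}
\label{cor:carpet}
  The Sierpi\'nski carpet admits homeomorphisms with the specification
  property. Their topological entropies include a dense subset of $(0,\infty)$.
\end{cor}

\begin{proof}
  If $M=S^2$, then $X$ is homeomorphic to the carpet by Theorem~\ref{thm:curve}
  and Whyburn's theorem. The first statement therefore follows on applying
  Theorem~\ref{thm:spec} to the map of Example~\ref{ex:cat}. There are
  pseudo-Anosov maps of the sphere with dilatation arbitrarily close to~$1$
  (see for example~\cite{HK}), and the entropies of their positive powers are
  dense in $(0,\infty)$. The second statement therefore follows from
  Theorem~\ref{thm:measures}~(c).
\end{proof}

\begin{remark}
  Since pseudo-Anosov dilatations are algebraic numbers, the construction
  provides only countably many values of the entropy. We do not know whether
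  every positive number is the entropy of a homeomorphism of the carpet with
  the specification property.
\end{remark}

\appendix

\section{The spiral cannot be omitted}
\label{app:untwisted}

In this appendix we show that the ordinary blow-up of~$P$, in which each point
is replaced by its circle of directions, does not have the specification
property. The analogous statement for blow-ups of periodic orbits is due to
Boro\'nski and Oprocha~\cite{BO}.

\begin{lem}
  Let $f^0\colon X^0\to X^0$ be defined as in Definitions~\ref{def:angle}
  and~\ref{def:space}, but with $\chi(z)$ replaced by $z/|z|$. Then $f^0$ does
  not have the specification property, even if the tracing point is not
  required to be periodic.
\end{lem}

\begin{proof}
  Choose $\epsilon>0$ less than each of $1/8$, $\rho_1/\lambda$, and $(\diam
  M)/4$, and suppose that there is a corresponding constant~$N$. Let $\xi\in
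  X^0$ be the point above~$p_1$ with $w_{1,0}=1$, which represents an unstable
  direction. Choose $\zeta\in X^0$ with $d(\pi(\zeta),g^{-N}(p_1))>2\epsilon$.

  For each $n\ge0$ there is then a point $\eta\in X^0$ with
  $D((f^0)^{-N}(\eta),\zeta)\le\epsilon$ and $D_n(\eta,\xi)\le\epsilon$. Write
  $\pi(\eta)=\phi_1(z)$. The first inequality gives
  $d(g^{-N}(\pi(\eta)),g^{-N}(p_1))>\epsilon$, so that
  $|z|>\epsilon\lambda^{-N}$ by~(P1). The second gives $|A^nz|\le\epsilon$
  by~\eqref{eq:charts}, so that $|\re z|\le\epsilon\lambda^{-n}$. The
  coordinate $w_{1,0}$ of~$\eta$ therefore has real part at most $|\re
  z|/|z|\le\lambda^{N-n}$. On the other hand, since $D(\eta,\xi)\le\epsilon$,
  this coordinate is within $2\epsilon<1/4$ of~$1$. For large~$n$ this is a
  contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} J.~M. Aarts and L.~G. Oversteegen, \emph{The dynamics of the
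Sierpi\'nski curve}, Proc. Amer. Math. Soc. \textbf{120} (1994), 965--968.

\bibitem{AW} R.~L. Adler and B.~Weiss, \emph{Similarity of automorphisms of the
torus}, Mem. Amer. Math. Soc. \textbf{98} (1970).

\bibitem{BNW} A.~Bi\'s, H.~Nakayama, and P.~Walczak, \emph{Modelling minimal
foliated spaces with positive entropy}, Hokkaido Math. J. \textbf{36} (2007),
283--310.

\bibitem{BO} J.~P. Boro\'nski and P.~Oprocha, \emph{On dynamics of the
Sierpi\'nski carpet}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018),
340--344; arXiv:1511.03081.

\bibitem{bowen} R.~Bowen, \emph{Periodic points and measures for Axiom~A
diffeomorphisms}, Trans. Amer. Math. Soc. \textbf{154} (1971), 377--397.

\bibitem{brown} M.~Brown, \emph{Some applications of an approximation theorem
for inverse limits}, Proc. Amer. Math. Soc. \textbf{11} (1960), 478--483.

\bibitem{COR} B.~Carvalho, P.~Oprocha, and E.~Rego, \emph{Continuum-wise
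hyperbolicity, periodic shadowing, and measures of maximal entropy},
arXiv:2503.08991.

\bibitem{DGS} M.~Denker, C.~Grillenberger, and K.~Sigmund, \emph{Ergodic theory
on compact spaces}, Lecture Notes in Math., vol.~527, Springer, 1976.

\bibitem{FLP} A.~Fathi, F.~Laudenbach, and V.~Po\'enaru, \emph{Travaux de
Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem{FO} N.~A. Friedman and D.~S. Ornstein, \emph{On isomorphism of weak
Bernoulli transformations}, Adv. Math. \textbf{5} (1970), 365--394.

\bibitem{GL} P.-A. Guih\'eneuf and T.~Lefeuvre, \emph{On the genericity of the
shadowing property for conservative homeomorphisms}, Proc. Amer. Math. Soc.
\textbf{146} (2018), 4225--4237.

\bibitem{HK} E.~Hironaka and E.~Kin, \emph{A family of pseudo-Anosov braids
with small dilatation}, Algebr. Geom. Topol. \textbf{6} (2006), 699--738.

\bibitem{homs} W.~Homsomboon, \emph{Explicit dynamical systems on the
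Sierpi\'nski curve}, arXiv:2209.05019.

\bibitem{kato} H.~Kato, \emph{The nonexistence of expansive homeomorphisms of
Peano continua in the plane}, Topology Appl. \textbf{34} (1990), 161--165.

\bibitem{ornstein} D.~S. Ornstein, \emph{Factors of Bernoulli shifts are
Bernoulli shifts}, Adv. Math. \textbf{5} (1970), 349--364.

\bibitem{parry} W.~Parry, \emph{Intrinsic Markov chains}, Trans. Amer. Math.
Soc. \textbf{112} (1964), 55--66.

\bibitem{thurston} W.~P. Thurston, \emph{On the geometry and dynamics of
diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. (N.S.) \textbf{19} (1988),
417--431.

\bibitem{whyburn} G.~T. Whyburn, \emph{Topological characterization of the
Sierpi\'nski curve}, Fund. Math. \textbf{45} (1958), 320--324.

\end{thebibliography}

\end{document}
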